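\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\tv}{\mathrm{tv}}

\title{The zero-error capacity of write-unidirectional memories with uninformed encoder and decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A write-unidirectional memory is a binary medium on which one may write only
ones and only zeros in alternate cycles. When neither the encoder nor the
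decoder knows the previous content, the simplest zero-error code has rate
$1/2$, while the entropy bound is $0.5458\ldots$. The problem of closing this
gap goes back to Simonyi and is the origin of his conjecture on recovering
pairs.

We prove that the capacity equals $1/2$. More precisely, the sizes of the two
codebooks of a code of length $n$ have product at most $2^n$, and equality
holds only for the codes that split the memory into two parts. The bound
needs only five cycles and holds for every initial content. It persists when
one of the two codebooks changes with time. The proof bypasses the conjecture
on recovering pairs, which we do not settle.

For an alphabet of size $q$ we show that the capacity is $1-1/q$ up to an
error exponentially small in $q$. Finally, if all codebooks may change with
time, the capacity is $1-1/q+O(q^{-2}\log q)$.
\end{abstract}

\section{Introduction}

Let $q\geq2$ be an integer and let $[n]=\{1,\ldots,n\}$. A
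\textit{write-unidirectional memory} consists of $n$ cells, each holding a
symbol of $\mathbb Z_q$. In cycle $t=1,2,\ldots$ one chooses a set
$A_t\subseteq[n]$ and writes the symbol $t\bmod q$ into its cells; the other
cells keep their symbols. Thus for $q=2$ the odd cycles write ones and the
even cycles write zeros.

We study the case in which the encoder does not read the memory, and the
decoder sees only its present content. A \textit{code} of length $n$ consists
of an initial content and of non-empty \textit{codebooks}
$\A_1,\A_2,\ldots\subseteq2^{[n]}$, with one set for each message. A
\textit{history} is a sequence $(A_1,\ldots,A_t)$ with $A_u\in\A_u$ for all
$u$. The code is \textit{decodable at time $t$} if any two histories of length
$t$ that produce the same content have the same last set. It is
\textit{zero-error} if it is decodable at all times. In particular, the decoder
is allowed to know $t$ and the initial content.

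A code is \textit{stationary} if $\A_{t+q}=\A_t$ for all $t$, so that the
encoder uses only the message and the symbol to be written. The quantities of
interest are
\[
 W_q(n):=\max\Bigl\{\prod_{j=1}^q|\A_j| :
 \text{the code is stationary and zero-error}\Bigr\}
\]
and the \textit{capacity}
\[
 C_q:=\limsup_{n\to\infty}\frac1{qn}\log W_q(n).
\]
All logarithms are to base $2$. Dropping stationarity gives the
\textit{time-varying capacity}
\[
 C_q^{\tv}:=\sup\ \limsup_{T\to\infty}\frac1{nT}\sum_{t=1}^T\log|\A_t|,
\]
where the supremum is over zero-error codes of all lengths $n$.

The basic construction is the \textit{split code}. Take a partition
$[n]=I_1\cup\dots\cup I_q$, where empty parts are allowed, let the cells of
$I_j$ initially hold $j\bmod q$, and put
\[
 \A_j=\{A\subseteq[n]:A\supseteq I_j\},\qquad 1\leq j\leq q.
\]
Just before a cycle that writes $j$, no cell outside $I_j$ holds $j$. Hence
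this stationary code is zero-error, and
\begin{equation}\label{eq:lower}
 W_q(n)\geq2^{(q-1)n},\qquad C_q^{\tv}\geq C_q\geq1-\frac1q .
\end{equation}

Binary write-unidirectional memories were introduced by Borden~\cite{Borden}
and by Willems and Vinck~\cite{WillemsVinck} as a model of rewritable optical
disks. Simonyi~\cite{Simonyi} discussed the four cases that arise according to
whether the encoder and the decoder know the previous content; see
also~\cite{CohenSimonyi}. Larger alphabets were treated by van
Overveld~\cite{Overveld}. In the case considered here, the entropy argument
gives $C_2\leq0.5458\ldots$, and this argument also applies to codes with
vanishing error probability~\cite{Willems,Overveld}. The question whether
$C_2=1/2$ led to Simonyi's conjecture on recovering pairs, later extended to
the sandglass conjecture~\cite{AhlswedeSimonyi}. To our knowledge, the question
has not been answered before.

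We first show that two suitably chosen histories of length five produce the
same content (Theorem~\ref{thm:exchange}). This short argument gives
\[
 W_2(n)=2^n\quad\text{for all }n,\qquad C_2=\frac12,
\]
and identifies all optimal codes (Theorem~\ref{thm:binary}). It is enough that
one of the two codebooks is stationary (Theorem~\ref{thm:one-phase}). For
larger alphabets we bound the product of the sizes of $q$ jointly cancellative
families (Theorem~\ref{thm:cancellative}) and deduce that
\[
 1-\frac1q\leq C_q\leq1-\frac1q+\frac1q\log\bigl(1+2^{-(q-1)/2}\bigr)
\]
(Corollary~\ref{cor:qary}). For instance, $0.9375\leq C_{16}\leq0.9380$.
Averaging over translations shows that the redundancy of the split code is
asymptotically optimal even among time-varying codes (Theorem~\ref{thm:tv}).

We do not determine $C_q$ exactly for $q\geq3$, and we do not decide whether
$C_2^{\tv}=1/2$. Nor does our argument prove the conjecture on recovering
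pairs; Subsection~\ref{sec:recovering} explains why.

Section~\ref{sec:tools} contains the identities and inequalities on which the
proofs rest. The binary problem is solved in Section~\ref{sec:binary}, and
larger alphabets are treated in Section~\ref{sec:nonbinary}. Numerical values
of the bounds are given in Section~\ref{sec:numerics}.

\section{Main tools}
\label{sec:tools}

For $q=2$ we identify a content with the set of cells holding $1$. An odd cycle
with the set $A$ then sends a content $X$ to $X\cup A$, and an even cycle with
the set $B$ sends it to $X\setminus B$. We denote the initial content by $Z$.

Our main tool uses histories in which a message is repeated. For large
codebooks and independent uniform messages such histories are very unlikely,
so they do not constrain codes with vanishing error probability.

\begin{theorem}[Exchange identities]
\label{thm:exchange}
Let $q=2$ and $Z,A,A',B,B'\subseteq[n]$.
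\begin{enumerate}
\item If $A\cap B=A'\cap B'$, then the histories $(A,B',A,B,A')$ and
$(A',B,A',B',A)$ produce the same content.
\item If $A\cap B=A\cap B'$, then the histories $(A,B',A,B)$ and $(A,B,A,B')$
produce the same content.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z':=Z\setminus(B\cup B')$. The history $(A,B',A)$ produces
$A\cup(Z\setminus B')$. Therefore $(A,B',A,B)$ produces
\begin{equation}\label{eq:four}
 (A\setminus B)\cup Z' .
\end{equation}
If $A\cap B=A\cap B'$, then $A\setminus B=A\setminus B'$, so~\eqref{eq:four}
does not change when $B$ and $B'$ are interchanged. This proves the second
assertion.

Now let $A\cap B=A'\cap B'$. By~\eqref{eq:four}, the history $(A,B',A,B,A')$
produces $A'\cup(A\setminus B)\cup Z'$. Since $A\cap B\subseteq A'$, this set
equals
\[
 A\cup A'\cup Z'.
\]
Both the hypothesis and this set are symmetric in the pairs $(A,B)$ and
$(A',B')$, which proves the first assertion.
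\end{proof}

\subsection{Recovering pairs revisited}
\label{sec:recovering}

Families $\F,\G\subseteq2^{[n]}$ form a \textit{recovering pair} if, for
$F,F'\in\F$ and $G,G'\in\G$,
\[
 F\setminus G=F'\setminus G'\ \Longrightarrow\ F=F',
 \qquad
 G\setminus F=G'\setminus F'\ \Longrightarrow\ G=G'.
\]
Simonyi's conjecture states that $|\F||\G|\leq2^n$; see~\cite{AhlswedeSimonyi}.
The upper bounds known to us, among them those of~\cite{HolzmanKorner,Janzer},
have an exponential base greater than $2$.

Let us recall the connection with memories. Take a stationary zero-error binary
code with codebooks $\A=\A_1$ and $\B=\A_2$, and suppose that each codebook
covers $[n]$. Repeating $A\in\A$ while running through $\B$ produces the content
$A$. One more cycle shows that $A\setminus B$ determines $B$. By symmetry,
$B\setminus A$ determines $A$. Thus the complements of the members of $\A$ and
$\B$ form a recovering pair.

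This reduction loses information. For the complements, Theorem~\ref{thm:exchange}
will show that $F\cup G$ determines both $F$ and $G$. A recovering pair need not
have this property. For example, take
\[
 \F=\bigl\{\{1,3,4\},\{2,3\}\bigr\},\qquad
 \G=\bigl\{\{2,3,4\},\{1,4\}\bigr\}.
\]
The four sets $F\setminus G$ are distinct, and so are the four sets
$G\setminus F$. Nevertheless $\{1,3,4\}\cup\{2,3,4\}=\{2,3\}\cup\{1,4\}$.

\subsection{Translation averaging and down-sets}

For the nonbinary bounds we need two ways of finding a set that is common to
several families. Both are classical.

A family $\F$ \textit{shatters} $S$ if $\{F\cap S:F\in\F\}=2^S$. The
Sauer--Shelah lemma~\cite{Sauer,Shelah} states that a family
$\F\subseteq2^{[n]}$ that shatters no set of size greater than $s$ satisfies
$|\F|\leq\sum_{i\leq s}\binom ni$. We combine it with the averaging argument of
Bassalygo~\cite{Bassalygo}.

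\begin{lemma}[Common shattered set]
\label{lem:averaging}
For non-empty families $\A_1,\ldots,\A_k\subseteq2^{[n]}$ there is a set $S$,
shattered by all of them, such that
\[
 \sum_{i\leq|S|}\binom ni\geq2^{-(k-1)n}\prod_{j=1}^k|\A_j|.
\]
\end{lemma}

\begin{proof}
Choose $Z_1,\ldots,Z_k\subseteq[n]$ uniformly and independently, and put
\[
 \F:=\bigcap_{j=1}^k\{A\mathbin\triangle Z_j:A\in\A_j\}.
\]
Each subset of $[n]$ belongs to $\F$ with probability
$2^{-kn}\prod_j|\A_j|$. Hence $|\F|\geq2^{-(k-1)n}\prod_j|\A_j|$ for some
choice of the $Z_j$. Let $S$ be a largest set shattered by this $\F$. A
translation does not change which sets are shattered, so every $\A_j$ shatters
$S$. The inequality follows from the Sauer--Shelah lemma.
\end{proof}

A \textit{down-set} is a family closed under taking subsets. The
Harris--Kleitman inequality~\cite{Harris,Kleitman} states that
$|\D||\D'|\leq2^n|\D\cap\D'|$ for down-sets $\D,\D'\subseteq2^{[n]}$. By
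induction, any down-sets $\D_1,\ldots,\D_q\subseteq2^{[n]}$ satisfy
\begin{equation}\label{eq:harris}
 \prod_{j=1}^q|\D_j|\leq2^{(q-1)n}\,|\D_1\cap\dots\cap\D_q| .
\end{equation}

\section{The binary capacity}
\label{sec:binary}

\subsection{Stationary codes}

\begin{theorem}[Exact product bound]
\label{thm:binary}
Let a stationary binary code of length $n$, with codebooks $\A=\A_1$ and
$\B=\A_2$ and an arbitrary initial content, be decodable at times $4$ and $5$.
Then the map $(A,B)\mapsto A\cap B$ is injective on $\A\times\B$. Consequently,
\begin{equation}\label{eq:product}
 |\A||\B|\leq2^n .
\end{equation}
If equality holds, then $\A$ and $\B$ are the codebooks of a split code.
\end{theorem}

\begin{proof}
Suppose that $A\cap B=A'\cap B'$. By the first part of
Theorem~\ref{thm:exchange}, two histories of length $5$, ending in $A'$ and in
$A$, produce the same content. Hence $A=A'$. Now $A\cap B=A\cap B'$, so by the
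second part two histories of length $4$, ending in $B$ and in $B'$, produce the
same content. Hence $B=B'$. This proves the injectivity
and~\eqref{eq:product}.

Suppose that equality holds. Then every subset of $[n]$ has the form $A\cap B$.
In particular, $[n]$ belongs to both codebooks, and for each cell $i$ the set
$[n]\setminus\{i\}$ belongs to at least one of them. If it belongs to $\B$, then
every $A\in\A$ contains $i$, because otherwise
\[
 A\cap[n]=A\cap\bigl([n]\setminus\{i\}\bigr)
\]
would contradict the injectivity. In the same way, if it belongs to $\A$, then
every $B\in\B$ contains $i$.

Thus there is a partition $[n]=I_1\cup I_2$ such that all members of $\A$
contain $I_1$ and all members of $\B$ contain $I_2$. Since
$|\A||\B|=2^n$, each codebook consists of all such supersets.
\end{proof}

Together with the split codes, this answers the question from the introduction.

\begin{corollary}
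\label{cor:binary}
For every $n$ one has $W_2(n)=2^n$, and therefore $C_2=1/2$. A pair of
nonnegative rates $(R_1,R_2)$ for the odd and the even cycles is asymptotically
achievable by stationary zero-error codes if and only if $R_1+R_2\leq1$. For
even $n$, the largest number of messages that such a code can store in every
cycle is $2^{n/2}$.
\end{corollary}

\begin{remark}
Nothing is gained by letting the encoder choose at random among several sets for
the same message. Keeping one of these sets for each message gives a zero-error
code of the same size.
\end{remark}

\subsection{Codes with one stationary codebook}

In Theorem~\ref{thm:exchange} the second cycle serves only to remove the
influence of the initial content. In a long history this can be done in
advance, and then only the messages of the odd cycles have to be repeated.

\begin{theorem}[One stationary codebook]
\label{thm:one-phase}
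Let a zero-error binary code of length $n$ satisfy $\A_t=\A$ for all odd $t$.
Then
\[
 |\A||\A_t|\leq2^n
\]
for all sufficiently large even $t$. In particular, the rate of the code is at
most $1/2$.
\end{theorem}

\begin{proof}
Let $U$ be the set of cells that lie in some member of $\A_t$ for infinitely
many even $t$. Assigning a separate cycle to each cell of $U$, we can fix sets
$B_u\in\A_u$, for all even $u$, and a number $t_0$ such that
$U\subseteq\bigcup_{u<t_0}B_u$. After increasing $t_0$, we may also assume that
$\A_t\subseteq2^U$ for all even $t\geq t_0$.

Take such a $t$ and put $Z':=Z\setminus\bigcup_{u<t}B_u$. This set is disjoint
from $U$. If we use $A\in\A$ in all odd cycles before $t$, and the sets $B_u$ in
the even ones, then the content at time $t-1$ is $A\cup Z'$. Continuing with
$B\in\A_t$ and $A'\in\A$, we obtain the contents
\[
 (A\setminus B)\cup Z'\quad\text{at time }t,\qquad
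 A'\cup(A\setminus B)\cup Z'\quad\text{at time }t+1 .
\]

Suppose that $A\cap B=A'\cap B'$ with $B'\in\A_t$. Then the second content is
$A\cup A'\cup Z'$, and it is also obtained after interchanging $(A,B)$ and
$(A',B')$. Decodability at time $t+1$ gives $A=A'$. Hence
$A\setminus B=A\setminus B'$, and decodability at time $t$ gives $B=B'$. Thus
$(A,B)\mapsto A\cap B$ is injective on $\A\times\A_t$.
\end{proof}

Interchanging the two symbols gives the same statement for codes that are
stationary in the even cycles.

\section{Nonbinary memories}
\label{sec:nonbinary}

For $q\geq3$ the content reveals part of the earlier messages, and the exchange
identities are not available. We use a weaker consequence of decodability.

\subsection{Cancellative families}

Call non-empty families $\F_1,\ldots,\F_q\subseteq2^{[n]}$
\textit{cancellative} if, for every $j$, all distinct $F,F'\in\F_j$, and all
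$F_l\in\F_l$ with $l\neq j$,
\[
 F\mathbin\triangle F'\not\subseteq\bigcap_{l\neq j}F_l .
\]
For $q=2$ these are the cancellative pairs of Holzman and
K\"orner~\cite{HolzmanKorner}.

\begin{lemma}
\label{lem:cancellative}
For a stationary zero-error code, the families
$\F_j:=\{[n]\setminus A:A\in\A_j\}$, $1\leq j\leq q$, are cancellative.
\end{lemma}

\begin{proof}
Suppose that $A,A'\in\A_j$ are distinct and that for each $l\neq j$ some
$A_l\in\A_l$ is disjoint from $A\mathbin\triangle A'$. Consider two histories of
length $j+q$ that use $A_l$ in every cycle congruent to $l\neq j$ modulo $q$. In
the cycles $j$ and $j+q$, the first history uses $A$ and $A'$, respectively, and
the second uses $A'$ and $A$.

A cell outside $A\mathbin\triangle A'$ is treated identically by the two
histories. A cell of $A\mathbin\triangle A'$ receives the symbol $j\bmod q$ once
in each history and never receives another symbol. Thus the final contents
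agree, contrary to decodability.
\end{proof}

The first step of the next proof, which disposes of cells with biased
frequencies by induction, is of the kind used in~\cite{HolzmanKorner,Janzer}. In
the remaining case we compare each family with the down-set that it generates.

\begin{theorem}[Product bound for cancellative families]
\label{thm:cancellative}
If $\F_1,\ldots,\F_q\subseteq2^{[n]}$ are cancellative, then
\begin{equation}\label{eq:cancellative}
 \prod_{j=1}^q|\F_j|\leq\bigl(2^{q-1}+2^{(q-1)/2}\bigr)^n .
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $p_{ji}$ be the
proportion of members of $\F_j$ that contain $i$.

Suppose first that
\[
 \prod_{j=1}^q\max\{p_{ji},1-p_{ji}\}\geq2^{-(q-1)}
\]
for some cell $i$. In each family keep either all members containing $i$ or all
members avoiding $i$, whichever are more numerous, and then delete the cell $i$.
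The resulting families are cancellative, and the product of their sizes is at
least $2^{-(q-1)}\prod_j|\F_j|$. The induction hypothesis now
gives~\eqref{eq:cancellative}.

Otherwise every cell $i$ satisfies
\[
 1+\sum_{j=1}^q|2p_{ji}-1|\leq\prod_{j=1}^q\bigl(1+|2p_{ji}-1|\bigr)<2,
\]
and hence
\begin{equation}\label{eq:frequencies}
 \sum_{j=1}^qp_{ji}>\frac{q-1}2 .
\end{equation}
Let $\D_j$ be the family of all subsets of members of $\F_j$. Put
$\D:=\D_1\cap\dots\cap\D_q$, and let $S$ be a largest member of $\D$.

Fix $j$. For every $l\neq j$ the set $S$ lies in a member of $\F_l$. Therefore
the sets $F\setminus S$, $F\in\F_j$, are distinct. It follows that the sets
$F\setminus R$, where $F\in\F_j$ and $R\subseteq F\cap S$, are distinct members
of $\D_j$. By convexity,
\[
 |\D_j|\geq\sum_{F\in\F_j}2^{|F\cap S|}\geq|\F_j|\,2^{\sum_{i\in S}p_{ji}} .
\]
Multiplying these inequalities and applying~\eqref{eq:frequencies}
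and~\eqref{eq:harris}, we obtain
\[
 \prod_{j=1}^q|\F_j|\leq2^{-(q-1)|S|/2}\prod_{j=1}^q|\D_j|
 \leq2^{(q-1)n}\,2^{-(q-1)|S|/2}\,|\D| .
\]
Finally, no member of $\D$ is larger than $S$, so
\[
 2^{-(q-1)|S|/2}\,|\D|\leq\sum_{R\in\D}2^{-(q-1)|R|/2}
 \leq\bigl(1+2^{-(q-1)/2}\bigr)^n .
\]
This proves~\eqref{eq:cancellative}.
\end{proof}

Lemma~\ref{lem:cancellative}, Theorem~\ref{thm:cancellative}
and~\eqref{eq:lower} give the following.

\begin{corollary}
\label{cor:qary}
For every $q\geq2$,
\[
 1-\frac1q\leq C_q\leq1-\frac1q+\frac1q\log\bigl(1+2^{-(q-1)/2}\bigr).
\]
\end{corollary}

\begin{remark}
Cancellativity alone could not have given Theorem~\ref{thm:binary}.
Tolhuizen~\cite{Tolhuizen} constructed cancellative pairs with
$|\F_1||\F_2|\geq(9/4-o(1))^n$.
\end{remark}

\subsection{Time-varying codes}

When the codebooks change with time, a message cannot be repeated. Instead, we
use Lemma~\ref{lem:averaging} to find a large set of cells that can be made to
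keep one symbol for a whole period.

Let $h(x):=-x\log x-(1-x)\log(1-x)$ and $\widehat h(x):=h(\min\{x,1/2\})$. The
function $\widehat h$ is concave and nondecreasing, and
$\sum_{i\leq xn}\binom ni\leq2^{n\widehat h(x)}$. Denote by $\xi_q$ the unique
root in $(0,1/q)$ of
\[
 qx+h(x)=1 .
\]

\begin{theorem}[Time-varying codes]
\label{thm:tv}
Let $T>q$, let a code of length $n$ be decodable at all times $t\leq T$, and put
$\eta:=1-\frac1{nT}\sum_{t\leq T}\log|\A_t|$. Then
\begin{equation}\label{eq:tv}
 q\eta+\widehat h(\eta)\geq1-\frac qT .
\end{equation}
Consequently,
\[
 1-\frac1q\leq C_q^{\tv}\leq1-\xi_q\leq1-\frac1q+\frac{h(1/q)}q .
\]
\end{theorem}

\begin{proof}
Put $\eta_t:=1-\frac1n\log|\A_t|$ and fix $t$ with $q<t\leq T$. Apply
Lemma~\ref{lem:averaging} to $\A_{t-q},\ldots,\A_{t-1}$, and let $S$ be the
resulting set. Then
\[
 \widehat h(|S|/n)\geq1-\sum_{u=t-q}^{t-1}\eta_u .
\]
Since $S$ is shattered by these codebooks, there is a history of length $t-1$ in
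which $A_{t-q}$ contains $S$, while $A_{t-q+1},\ldots,A_{t-1}$ are disjoint from
$S$. After this history all cells of $S$ hold the symbol $t\bmod q$. Two members
of $\A_t$ that agree outside $S$ would therefore produce the same content. Hence
$|\A_t|\leq2^{n-|S|}$, that is, $|S|/n\leq\eta_t$. We conclude that
\[
 \widehat h(\eta_t)+\sum_{u=t-q}^{t-1}\eta_u\geq1 .
\]
Summing over $q<t\leq T$ and using the concavity of $\widehat h$, we get
\[
 T-q\leq\sum_{t=1}^T\bigl(q\eta_t+\widehat h(\eta_t)\bigr)
 \leq T\bigl(q\eta+\widehat h(\eta)\bigr),
\]
which is~\eqref{eq:tv}. Letting $T\to\infty$ gives $C_q^{\tv}\leq1-\xi_q$.
Finally, $q\xi_q=1-h(\xi_q)\geq1-h(1/q)$, and the lower bound
is~\eqref{eq:lower}.
\end{proof}

\section{Numerics}
\label{sec:numerics}

Table~\ref{tab:bounds} compares the rate of the split code with the upper bounds
of Section~\ref{sec:nonbinary}. The upper bounds are rounded up. They are
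designed for large alphabets; for $q=2$ the exact value is given by
Corollary~\ref{cor:binary}.

\begin{table}[H]
\centering
\small
\begin{tabular}{lccc}
\toprule
Bound & $q=4$ & $q=8$ & $q=16$\\
\midrule
Split code (lower bound) & 0.7500 & 0.8750 & 0.9375\\
Stationary codes (Corollary~\ref{cor:qary}) & 0.8592 & 0.8903 & 0.9380\\
Time-varying codes (Theorem~\ref{thm:tv}) & 0.882 & 0.924 & 0.955\\
\bottomrule
\end{tabular}
\caption{Bounds on the zero-error capacity, in bits per cell and per cycle}
\label{tab:bounds}
\end{table}

\end{document}
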